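\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Rotation paths and locked shapes in Croft's turning problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Croft asked whether a convex body that fits inside a convex container in every orientation can be moved continuously, within the container, from any of its positions to any other. Janzer showed that the answer is yes in the plane and no in dimensions four and higher. We settle the remaining case by showing that the answer is no in dimension three. We construct a shape that fits in every orientation but, from one of them, cannot turn at all. A second example starts in the interior of its container and still cannot turn by more than an arbitrarily small prescribed angle. Shape and container can both be taken arbitrarily close to a ball.
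\end{abstract}

\section{Introduction}

\begin{quote}
\textit{``It all comes,'' said Pooh crossly, ``of not having front doors big enough.''}

\hfill ---A.~A.~Milne, ``Winnie-the-Pooh''
\end{quote}

\subsection{Background: Croft's turning problem}

To turn a piece of furniture around in a room, one needs space for it in each of the orientations along the way. Is that all one needs? For convex furniture and convex rooms this question was asked by H.~T.~Croft (see \cite{janzer}). We call it \textbf{Croft's turning problem}:

\begin{quote}
\textit{Suppose that a convex body $K\subset\R^d$ contains a copy of a body $S$ in every orientation. Can any copy of $S$ in $K$ be moved continuously to any other without leaving $K$?}
\end{quote}

A container with this property is called \textbf{$S$-Kakeya}. The classical example is the equilateral triangle of height $1$, which P\'al \cite{pal} showed to be the smallest convex region for a unit needle, and in which the needle can indeed be turned around.

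There is a good reason to expect a positive answer. The translations available in a given orientation form a compact convex set, so the space of all positions of $S$ is connected. If the available translations jump at some orientation, the shape can stop turning and slide. What can go wrong is that the shape is made to slide back and forth infinitely often.

Janzer \cite{janzer} answered the question in most cases. In the plane the answer is yes, and one can even choose the position as a continuous function of the orientation. In $\R^3$ such a continuous choice may fail to exist, even for a segment. Nevertheless, for segments the answer to the question above is yes in every dimension. For general $S$ it is no when $d\ge4$. These results leave open the case of a general body in $\R^3$, and we know of no later work that decides it.

\subsection{Main result: the three-dimensional problem}

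Our main result is that the answer in $\R^3$ is negative. We give two constructions, either of which settles the problem.

In the first (Theorem~\ref{thm:locked}), there is an orientation in which $S$ is \textbf{locked}: no continuous motion starting in that orientation rotates $S$ at all. This construction works in every dimension $d\ge3$.

One might suspect that the failure is confined to exceptional positions in which the shape is wedged against the walls. The second construction (Theorem~\ref{thm:main}) shows that it is not. For every $\beta>0$ we find $S,K\subset\R^3$ such that $K$ is $S$-Kakeya and $S$ lies in the \emph{interior} of $K$, yet the rotation stays within $\beta$ of the identity during every motion. All orientations at distance at least $\beta$ from the identity also fit in the interior of $K$. So the space of positions has at least two path components with nonempty interior.

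\subsection{Additional results}

Our setup has a parallel in the moving sofa problem, in which Gerver's shape \cite{gerver} was proved optimal by Baek \cite{baek}. Romik \cite{romik} describes a motion by its \emph{rotation path}, which gives the translation as a function of the rotation. He divides the rotations into phases according to the set of contact points, and determines the path in each phase from a balance condition that goes back to Gerver. Here we decide how the path should behave, and design the contacts so as to force it. There are two steps.

\begin{itemize}
\item In Section~\ref{sec:paths} we set up rotation paths and contact sets in $\R^d$. Our balance condition is that the contact normals have $0$ in their convex hull. It constrains the path directly, where Romik's condition gives a differential equation.
\item In Section~\ref{sec:containers} we give a criterion under which a container forces infinitely many alternating phases and is still $S$-Kakeya. The idea of forcing the translation to oscillate is already in Janzer's counterexamples \cite{janzer}. The new ingredient is a hierarchy of walls, in which each level leaves just enough play to escape from all the later ones.
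\end{itemize}

The two constructions occupy Sections~\ref{sec:locked} and~\ref{sec:main}. In Section~\ref{sec:properties} we show that the bodies can be made smooth and nearly round, but that $K$ cannot be made strictly convex.

\section{Rotation paths, contact points and balanced sets}
\label{sec:paths}

Throughout, $d\ge3$, and a convex body is a compact convex set with nonempty interior. A \textbf{placement} of $S$ in $K$ is a pair $(\rho,w)\in\SO(d)\times\R^d$ with $\rho S+w\subseteq K$. A \textbf{motion} is a continuous curve of placements, parametrized by $[0,1]$. A \textbf{rotation path} is a function $\mathbf x:\SO(d)\to\R^d$, not necessarily continuous, such that every $(\rho,\mathbf x(\rho))$ is a placement. Thus $K$ is $S$-Kakeya exactly when a rotation path exists. As in \cite{romik}, the largest shape that can follow a given path is
\begin{equation}\label{eq:shape}
S_{\mathbf x}=\bigcap_{\rho\in\SO(d)}\rho^{-1}\big(K-\mathbf x(\rho)\big).
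\end{equation}

Let $B$ be the closed unit ball, $\sph$ its boundary, $e$ the last coordinate vector, and $E=\sph\cap e^\perp$ the equator. We call the last coordinate $w_d$ of $w$ its \textbf{height}. We write $\|\cdot\|$ for the operator norm, and $A^\delta$ for the closed $\delta$-neighborhood in $\sph$ of a set $A\subseteq\sph$.

Our shapes will be specified by the points where they touch the sphere. Given a nonempty compact set $C\subset\sph$, take a $C^\infty$ function $\varphi\ge0$ on $\sph$ whose zero set is $C$. For small $c>0$, the function $h=1-c\varphi$ is the support function of a convex body $S$ with $C^\infty$ boundary and positive curvature (see \cite[Section 2.5]{schneider}). This body satisfies
$$S\subseteq B,\qquad S\cap\sph=C .$$
We call it a \textbf{shape with contact set $C$}. The support function of $\rho S$ is $h(\rho^{-1}u)$. It is at most $1$, with equality exactly when $u\in\rho C$.

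If $W\subseteq E$ is a set of wall normals, the \textbf{contact points} in orientation $\rho$ are the points of $W\cap\rho C$. A set is \textbf{balanced} if its convex hull contains $0$. Our first result lets us confine balanced contact to orientations near the identity $I$.

\begin{thm}\label{thm:rigid}
\begin{enumerate}
\item[(a)] Let $A\subseteq F\subset E$ be finite. Suppose that any $d-1$ points of $A$ are linearly independent, and that distinct pairs of points of $F$ have distinct distances. Then $A\cap\rho F$ can be balanced only for $\rho=I$.
\item[(b)] Let $A,F\subset\sph$ be compact, and suppose that $A\cap\rho F$ can be balanced only for $\rho=I$. For every neighborhood $N$ of $I$ there is a $\delta>0$ such that $A^\delta\cap\rho F^\delta$ can be balanced only for $\rho\in N$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) If $Q=A\cap\rho F$ is balanced, it has at least $d\ge3$ points. The isometry $\rho^{-1}$ sends each pair in $Q$ to a pair in $F$ at the same distance, hence to the same pair. Comparing two pairs with a common point, we see that it fixes every point of $Q$. So it fixes $e^\perp$ pointwise, and $\rho=I$.

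(b) Otherwise there are $\delta_k\to0$ and $\rho_k\notin N$ for which the intersection is balanced. By Carath\'eodory's theorem, $0$ is a convex combination of $d+1$ of its points. Pass to a subsequence along which the rotations, points and weights converge. In the limit $A\cap\rho F$ is balanced for some $\rho\ne I$, a contradiction.
\end{proof}

\section{A family of containers}
\label{sec:containers}

The walls of our containers come in levels $n=1,2,\ldots$. Level $n$ consists of nonempty finite sets $U_n\subseteq W_n\subset E$. Each $u\in W_n$ is the normal of a vertical wall. For $u\in U_n$ the wall also carries a very shallow groove at height
$$a_n=\begin{cases}0&\text{if $n$ is even},\\ 1&\text{if $n$ is odd},\end{cases}$$
into which a contact point is pressed when the contacts are balanced.

Call $\rho$ \textbf{$n$-tight} if $0$ is a convex combination of points of $W_n\cap\rho C$ in which the points of $U_n$ have total weight at least $1/4$. For $n\ge0$, let $W_{>n}$ be the closure of $\bigcup_{k>n}W_k$.

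\begin{thm}\label{thm:container}
Let $S$ be a shape with contact set $C$. Assume that for all $n\ge1$ and all $\rho\in\SO(d)$,
\begin{equation}
U_n\cap\rho C\ne\emptyset\quad\Longrightarrow\quad W_{>n}\cap\rho C\text{ is not balanced.}\tag{H}\label{H}
\end{equation}
Let $Y_0$ be a compact set of rotations, possibly empty, for which $W_{>0}\cap\rho C$ is not balanced. Then there is a convex body $K$ with the following properties.
\begin{enumerate}
\item[(i)] $K$ is $S$-Kakeya. For $\rho\in Y_0$, a translate of $\rho S$ lies in the interior of $K$.
\item[(ii)] If $(\rho,w)$ is a placement and $\rho$ is $n$-tight, then $|w_d-a_n|\le1/4$.
\item[(iii)] There is no motion $(\rho(t),w(t))$ with a monotone sequence of times $t_n$ such that $\rho(t_n)$ is $n$-tight for all large $n$.
\end{enumerate}
\end{thm}

\begin{proof}
We measure the room left by the levels after $n$ with the continuous function
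$$m_n(\rho)=\min_{y\in B\cap e^\perp}\ \max_{u\in W_{>n}}\big(h(\rho^{-1}u)+\ip yu\big).$$
If $W_{>n}\cap\rho C$ is not balanced, then $m_n(\rho)<1$. Indeed, some $y\in e^\perp$ has $\ip yu<0$ on a neighborhood of this compact set. On the rest of $W_{>n}$ the function $h(\rho^{-1}u)$ is bounded away from $1$. So a small multiple of $y$ makes the maximum less than $1$.

For $n\ge1$ and $\varepsilon\geq0$, define the compact set
$$Y_n(\varepsilon)=\Big\{\rho:\ \max_{u\in U_n}h(\rho^{-1}u)\ge1-3\varepsilon\Big\}.$$
By \eqref{H}, there is a $\kappa_n\in(0,1)$ with $m_n<1-\kappa_n$ on $Y_n(0)$. By compactness this inequality also holds on $Y_n(\varepsilon)$ for small $\varepsilon>0$. Likewise $m_0<1-\kappa_0$ on $Y_0$ for some $\kappa_0\in(0,1)$. Choose positive numbers $\varepsilon_1,\varepsilon_2,\ldots$ successively, so that
$$\varepsilon_1\le\frac{\kappa_0}{16},\qquad \varepsilon_{n+1}\le\frac{\kappa_n\varepsilon_n}{64},\qquad m_n<1-\kappa_n\ \text{ on }Y_n(\varepsilon_n).$$
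Let $K$ be the compact convex set of all $x$ with $|x|\le3$ that satisfy, for every $n$,
\begin{align}
\ip xu&\le1+\varepsilon_n/16 &&(u\in W_n),\label{eq:wall}\\
\ip xu+\varepsilon_n|x_d-a_n|&\le1+\varepsilon_n/16 &&(u\in U_n).\label{eq:groove}
\end{align}

To prove (i) we construct a rotation path. Its heights will be $0$ or $1$, so that $|x_d-a_k|\le2$ for every $k$ and every point $x$ of the placed shape. The bound $|x|\le 3$ will be clear in each case.

If $\rho$ belongs to none of the sets $Y_n(\varepsilon_n)$, put $\mathbf x(\rho)=0$. All the left-hand sides in \eqref{eq:wall} and \eqref{eq:groove} are then at most $1$ on $\rho S$.

Otherwise, let $n$ be the first index with $\rho\in Y_n(\varepsilon_n)$, let $y$ attain the minimum in $m_n(\rho)$, and put
$$\mathbf x(\rho)=a_ne+ty,\qquad t=\varepsilon_n/32 .$$
We check the constraints of level $k$ at the point $z+\mathbf x(\rho)$, where $z\in\rho S$.

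\medskip\noindent$\bullet$ \textbf{Case 1: $k<n$.} The left side of \eqref{eq:wall} is at most $1+t\le1+\varepsilon_k/16$. Since $\rho\notin Y_k(\varepsilon_k)$, the left side of \eqref{eq:groove} is at most $(1-3\varepsilon_k)+t+2\varepsilon_k\le1$.

\medskip\noindent$\bullet$ \textbf{Case 2: $k=n$.} Since $|z|\le1$ and $\varepsilon_n\le1/16$, both left sides are at most
$$\ip zu+\varepsilon_n|z_d|+t\le\sqrt{1+\varepsilon_n^2}+t\le1+\varepsilon_n/16 .$$

\noindent$\bullet$ \textbf{Case 3: $k>n$.} For $u\in W_k$ we have
$$h(\rho^{-1}u)+t\ip yu=(1-t)h(\rho^{-1}u)+t\big(h(\rho^{-1}u)+\ip yu\big)\le1-t\kappa_n .$$
The additional term in \eqref{eq:groove} is at most $2\varepsilon_{n+1}\le t\kappa_n$. So both left sides are at most $1$.

\medskip
Thus $K$ is $S$-Kakeya, and in particular has nonempty interior. If $\rho\in Y_0$ and $y$ attains $m_0(\rho)$, then on $\rho S+y$ we have $|x|\le2$, and all left sides are at most $1-\kappa_0+2\varepsilon_1\le1-\kappa_0/2$. The left sides are uniformly Lipschitz, so $\rho S+y$ lies in the interior of $K$.

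For (ii), write $0=\sum\lambda_uu$ as in the definition of tightness. Each contact point $u$ belongs to $\rho S$, so $u+w\in K$. Apply \eqref{eq:groove} to this point if $u\in U_n$, and \eqref{eq:wall} otherwise, and sum with weights $\lambda_u$. The terms $\ip wu$ cancel, leaving
$$\tfrac14\varepsilon_n|w_d-a_n|\le\varepsilon_n/16 .$$

For (iii), the times $t_n$ would converge, while by (ii) the heights $w_d(t_n)$ would be alternately at most $1/4$ and at least $3/4$. This contradicts continuity.
\end{proof}

\section{A shape that cannot turn at all}
\label{sec:locked}

We now arrange for the $n$-tight orientations to include a small sphere about $I$, with radius tending to $0$ as $n\to\infty$. In this section $W_n=U_n$.

Call a finite subset of $E$ \textbf{admissible} if any $d-1$ of its points are linearly independent and every open hemisphere of $E$ contains at least $d-1$ of its points. Both conditions survive small perturbations. An admissible set remains balanced after any $d-2$ of its points are deleted. Fix an admissible set $P$ whose pairwise distances are distinct. A generic, sufficiently dense finite set will do. For $d=3$ one can use a slightly perturbed regular pentagon.

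We construct finite sets $U_n$, compact sets $C_n\subset\sph$ and numbers $r_n,\delta_n>0$. Writing $F_n=P\cup C_1\cup\dots\cup C_n$, we maintain two properties:
\begin{enumerate}
\item[(A$_n$)] $P\cap\rho F_n$ can be balanced only for $\rho=I$.
\item[(B$_n$)] If $P^{\delta_n}\cap\rho F_n^{\delta_n}$ is balanced, then
$$U_n\cap\rho F_n^{\delta_n}=\emptyset\quad\text{and}\quad P^{\delta_n}\cap\rho(C_1\cup\dots\cup C_n)=\emptyset .$$
\end{enumerate}
Start with $U_0=\emptyset$ and $\delta_0=r_0=1$. Then (A$_0$) follows from Theorem~\ref{thm:rigid}(a), and (B$_0$) is vacuous. Suppose that stage $n-1$ is complete.

\paragraph{The walls.} Choose an admissible set $U_n\subset P^{\delta_{n-1}/2}$, disjoint from $P$, such that the pairwise distances in $P\cup U_n$ are distinct. A generic small perturbation of $P$ has these properties. Then choose $r_n>0$ smaller than half of each of $r_{n-1}$, $\delta_{n-1}$ and the least distance in $P\cup U_n$, and so small that
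\begin{equation}\label{eq:onelevel}
P\cap\rho(P\cup U_n^{r_n})\text{ can be balanced only for }\rho=I .
\end{equation}
To see that this is possible, apply Theorem~\ref{thm:rigid} with $A=P$ and $F=P\cup U_n$. For small $r_n$, balance forces $\rho$ so close to $I$ that $P\cap\rho U_n^{r_n}=\emptyset$. Then $P\cap\rho P$ is balanced, and $\rho=I$.

\paragraph{The contact set.} Let $Z_n=\{\rho:\|\rho-I\|=r_n\}$. A rotation in $Z_n$ fixes at most $d-2$ points of $U_n$. By compactness there is an $r_n'\in(0,r_n)$ such that each $\rho\in Z_n$ moves all but at most $d-2$ points of $U_n$ by at least $r_n'$. Let $C_n$ be the union of annuli
$$C_n=\bigcup_{u\in U_n}\{v\in\sph:\ r_n'\le|v-u|\le r_n\}.$$
For $\rho\in Z_n$, all but at most $d-2$ points $u\in U_n$ satisfy $\rho^{-1}u\in C_n$. Hence
\begin{equation}\label{eq:shell}
U_n\cap\rho C_n\text{ is balanced for every }\rho\in Z_n .
\end{equation}
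Note that $C_n\subset P^{\delta_{n-1}}$, and that $C_n$ is disjoint from $P\cup U_n$.

\paragraph{The two properties.} Suppose that $P\cap\rho F_n$ is balanced. Since $F_n\subset F_{n-1}^{\delta_{n-1}}$, property (B$_{n-1}$) shows that this set equals $P\cap\rho(P\cup C_n)$. So $\rho=I$ by \eqref{eq:onelevel}, which proves (A$_n$).

Property (B$_{n-1}$) with $\rho=I$ shows that $P^{\delta_{n-1}}$ is disjoint from $C_1\cup\dots\cup C_{n-1}$. Therefore $U_n$ is disjoint from $F_n$, and $P$ is disjoint from $C_1\cup\dots\cup C_n$. By compactness, the two conclusions of (B$_n$) hold whenever $\delta_n$ is small and $\rho$ is near $I$. Now (A$_n$) and Theorem~\ref{thm:rigid}(b) give a $\delta_n<\delta_{n-1}/2$ for which (B$_n$) holds. This completes the induction.

\begin{thm}\label{thm:locked}
For every $d\ge3$ there are convex bodies $S,K\subset\R^d$ such that $K$ is $S$-Kakeya and every motion with $\rho(0)=I$ has $\rho(t)=I$ for all $t$.
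\end{thm}

\begin{proof}
The set $C=P\cup\bigcup_nC_n$ is compact, because $C_n\subset P^{\delta_{n-1}}$ and $\delta_n\to0$. Let $S$ be a shape with contact set $C$. For each $n$ we have $C\subset F_n^{\delta_n}$ and $W_{>n}\subset P^{\delta_n}$, so (B$_n$) implies \eqref{H}. Let $K$ be given by Theorem~\ref{thm:container}.

By \eqref{eq:shell}, every rotation in $Z_n$ is $n$-tight. A motion that starts at $I$ and changes orientation meets $Z_n$ for all large $n$. The first times at which it does so form a decreasing sequence. This contradicts Theorem~\ref{thm:container}(iii).
\end{proof}

\section{A loose shape that cannot turn far}
\label{sec:main}

From now on $d=3$. We want the tight orientations to include nested surfaces that accumulate on the boundary of an open neighborhood of $I$. Each surface will be a lens with two faces, one for each of two grooved walls.

The difficulty is that the faces extend beyond the rim of the lens, where they cross faces from other levels. At these crossings \eqref{H} would fail. We therefore cut thin slits in the contact set to destroy the balance there, and provide enough spare walls to keep it on the lenses themselves.

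\subsection{The lenses}

Fix $\beta>0$. Write $u(\theta)=(\cos\theta,\sin\theta,0)$, let $T_s$ be the rotation by $s$ about $e$, and let $\angle$ denote spherical distance. Choose a set $P\subset E$ with distinct pairwise distances, made up of three groups:
\begin{itemize}
\item two points $p_1=u(\alpha)$ and $p_2=u(-\alpha)$, with $0<\alpha<0.01$;
\item twenty-one points $q_1,\ldots,q_{21}$ within angle $0.01$ of $u(2\pi/3)$;
\item one point $q_0$ within angle $0.01$ of $u(4\pi/3)$.
\end{itemize}
A subset of $E$ lying within angle $0.02$ of these three directions is balanced if and only if it meets all three groups. In that case any three points, one from each group, balance with weights greater than $1/4$.

Put $p_1(g)=u(\alpha+g)$ and $p_2(g)=u(-\alpha-g)$. For a small $r>0$, put $c_i=p_i(r)$. Let $R_\omega$ be the rotation about the vector $\omega$ through the angle $2\arctan|\omega|$.

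\begin{lem}
There are an $r_*>0$ and a neighborhood $N$ of $I$ such that the following hold whenever $r,|g|,|g'|<r_*$ and $\rho\in N$.
\begin{enumerate}
\item[(a)] At most four vectors $\omega\in e^\perp$ satisfy both $\angle(R_\omega\rho c_1,p_1(g))=r$ and $\angle(R_\omega\rho c_2,p_2(g'))=r$.
\item[(b)] For each $i$ and $j$, at most two multiples $\omega$ of $q_j$ satisfy $\angle(R_\omega\rho c_i,p_i(g))=r$.
\end{enumerate}
\end{lem}

\begin{proof}
We have
$$(1+|\omega|^2)R_\omega c=(1-|\omega|^2)c+2\ip\omega c\,\omega+2\,\omega\times c .$$
So $\ip{R_\omega c}v=\cos r$ is a polynomial equation in $\omega$, with quadratic part
$$2\ip\omega c\ip\omega v-(\ip cv+\cos r)|\omega|^2 .$$
When $c=v=p_i$ and $r=0$, the restriction of this form to $e^\perp$ is $-2\ip\omega{e\times p_i}^2$. The two forms obtained for $i=1,2$ have no common complex factor, and neither vanishes at any $q_j$. These properties persist under small perturbations of $c$, $v$ and $r$. The first gives (a) by B\'ezout's theorem, and the second gives (b).
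\end{proof}

We now fix constants in the following order. Let $\Delta$ be the least distance in $P$. Shrink $N$ so that $\|\rho-I\|<\min(\beta,\Delta/10)$ on $N$. By Theorem~\ref{thm:rigid}, choose $\delta<\Delta/10$ so that $P^\delta\cap\rho P^\delta$ can be balanced only for $\rho\in N$. Fix $r<\min(r_*,\delta/2,\alpha)$, and let $O_i$ be the circle of spherical radius $r$ about $c_i$.

The contact set and all wall normals will lie in $P^\delta$. Balanced contact therefore occurs only for $\rho\in N$. For such $\rho$, a normal near a point of $P$ can meet only the part of $\rho C$ that comes from near the same point.

For $|g|\le r/2$ we have $\angle(c_i,p_i(g))=r-g$. Hence there is a closed ball $\Omega=\{\|\rho-I\|\le\tau\}\subset N$ on which the equation
$$\angle(\rho c_i,p_i(g))=r,\qquad\text{that is,}\qquad p_i(g)\in\rho O_i,$$
has a unique solution $g=f_i(\rho)$ in $[-r/2,r/2]$, depending continuously on $\rho$. We take $\tau$ small enough that every element of $\Omega$ can be written as $R_\omega T_s$ with $\omega\in e^\perp$ and $T_s\in N$.

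Put $f=\max(f_1,f_2)$. The triangle inequality gives
$$2\alpha+2r=\angle(\rho c_1,\rho c_2)\le r+(2\alpha+f_1+f_2)+r ,$$
so $f\ge0$. If $f=0$, then $f_1=f_2=0$, and equality forces $\rho c_i=c_i$ for both $i$. Thus $f$ vanishes only at $I$. Its level sets are our lenses.

Choose $0<b<\min(\delta,\tau)$ so small that any rotation moving $q_0$ and one other $q_j$ by at most $2b$ lies in $\Omega$. Put $D_j=\{q_j\}^b$. Finally, choose $0<\gamma<\min(r/4,b/2)$ so that
\begin{equation}\label{eq:small}
\rho\in\Omega,\ f(\rho)\le2\gamma\quad\Longrightarrow\quad\|\rho-I\|<b/2 .
\end{equation}

We will choose decreasing sequences $g_n\to\gamma$ in $(\gamma,2\gamma)$ and $s_n\to0$ in $(0,\gamma)$, and open sets $G_{n,j}\subset\sph$, the \textbf{slits}. The walls and the contact set will then be
\begin{gather}
U_n=\{p_1(g_n),p_2(g_n)\},\qquad W_n=U_n\cup\{T_{s_n}q_j:\ 0\le j\le21\},\label{eq:walls2}\\
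C=O_1\cup O_2\cup D_0\cup\bigcup_{j=1}^{21}\Big(D_j\setminus\bigcup_nG_{n,j}\Big).\label{eq:contact2}
\end{gather}
The set $C$ is compact. The normal $T_sq_j$ is a contact point exactly when $(T_{-s}\rho)^{-1}q_j\in C$.

\subsection{The crossings}

For $\gamma\le g<2\gamma$ and $1\le j\le21$, define
\begin{align*}
Z&=\{\rho\in\Omega:\ f(\rho)=\gamma\},\\
X(g)&=\{\sigma\in\Omega:\ (f_1(\sigma),f_2(\sigma))=(g,\gamma)\text{ or }(\gamma,g)\},\\
\Gamma_j(g)&=\{\sigma^{-1}q_j:\ \sigma\in X(g)\}.
\end{align*}
Here $Z$ is the limiting lens, and $X(g)$ is where the extensions of its faces cross the faces of the lens $f=g$. The slits will follow the sets $\Gamma_j(g_n)$.

Say that $g$ \textbf{blocks} the index $j$ at $\rho$ if $\rho^{-1}q_j\in\Gamma_j(g)$. For $\rho\in\Omega$ this means that $R_\omega\rho\in X(g)$ for some multiple $\omega$ of $q_j$. Let $\Lambda(g)$ be the set of $\rho\in Z$ at which $g$ blocks some index. All these sets are compact. When $g$ is close enough to $\gamma$, the sets $X(g)$, $\Gamma_j(g)$, $\Lambda(g)$ lie in any prescribed neighborhoods of $X(\gamma)$, $\Gamma_j(\gamma)$, $\Lambda(\gamma)$. We need three more facts.

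\medskip\noindent\textbf{Fact 1.} \textit{At a point $\rho\in\Omega\setminus X(g)$, the value $g$ blocks at most $8$ indices, and at most $4$ if $g=\gamma$.}

Different indices give different nonzero vectors $\omega\in e^\perp$. Apply part (a) of the lemma to each of the two orderings in the definition of $X(g)$.

\medskip\noindent\textbf{Fact 2.} \textit{Each $\rho\in Z$ belongs to $\Lambda(g)$ for only finitely many $g$.}

By part (b) of the lemma, there are finitely many rotations $\sigma=R_\omega\rho\in\Omega$ with $\omega$ a multiple of some $q_j$ and with $f_1(\sigma)=\gamma$ or $f_2(\sigma)=\gamma$. Each lies in at most one $X(g)$.

\medskip\noindent\textbf{Fact 3.} \textit{There is a finite set $\Pi\subset Z$ such that every neighborhood of $\Pi$ contains $\Lambda(\gamma)\cap\Lambda(g)$ for all $g>\gamma$ close enough to $\gamma$.}

Our sets are semialgebraic if $\tan g$ and $\tan s$ are used as parameters. We use two standard properties of semialgebraic sets \cite{bcr}. A semialgebraic map does not increase dimension, and preserves it if its fibers are finite. Also $\dim(\overline A\setminus A)<\dim A$ for nonempty $A$.

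By part (a) of the lemma, for each $s$ only finitely many $R_\omega T_s$ with $\omega\in e^\perp$ lie in $X(\gamma)$. So $\dim X(\gamma)\le1$. By part (b), each point of $X(\gamma)$ accounts for finitely many points of $\Lambda(\gamma)$, so $\dim\Lambda(\gamma)\le1$. By Fact~2, the set
$$A=\{(\rho,g):\ \gamma<g<2\gamma,\ \rho\in\Lambda(\gamma)\cap\Lambda(g)\}$$
also has dimension at most $1$. Hence $\overline A\setminus A$ is finite, and we can take $\Pi=\{\rho:(\rho,\gamma)\in\overline A\}$.

\subsection{The slits}

Let $G_{n,j}$ be the open $\vartheta_n$-neighborhood of $\Gamma_j(g_n)$, where $\vartheta_n>0$ is to be chosen. Say that \textbf{level $n$ covers} $j$ at $\rho$ if $\rho^{-1}q_j\in\overline{G_{n,j}}$. Let $\Lambda_n$ be the compact set of $\rho\in Z$ at which level $n$ covers some index. We choose $s_n,g_n,\vartheta_n$ inductively so that:
\begin{enumerate}
\item[(S1)] At each point of $Z$, each level covers at most $8$ indices.
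\item[(S2)] Each $\Lambda_n$ is disjoint from $\Pi$. No point of $\Lambda(\gamma)$ lies in two of the sets $\Lambda_n$, and no point of $Z$ lies in three.
\item[(S3)] If $f(\rho)=g_n$, there is a $j\ge1$ with $(T_{-s_n}\rho)^{-1}q_j\notin\bigcup_kG_{k,j}$.
\item[(S4)] If one of $f_1(\rho),f_2(\rho)$ equals $g_n$ and the other lies in $[\gamma,g_{n+1}]$, then $(T_{-s}\rho)^{-1}q_j\in G_{n,j}$ for all $j\ge1$ and $0\le s\le s_{n+1}$.
\end{enumerate}
Each stage imposes only upper bounds on the later values of $s_k$, $g_k-\gamma$ and $\vartheta_k$. Suppose that the stages before $n$ are complete.

\paragraph{Choosing $s_n$.} By (S1) and (S2), the earlier levels together cover at most $16$ indices at each point of $Z$. The set where they cover at least $17$ is closed, so for small $s_n>0$ it is also disjoint from $T_{-s_n}Z$.

The set $T_{-s_n}Z$ lies in $\Omega$ by \eqref{eq:small}. It is disjoint from $X(\gamma)$, because $\sigma\in X(\gamma)$ and $T_{s_n}\sigma\in\Omega$ imply $f_1(T_{s_n}\sigma)=\gamma+s_n$. By Fact~1, the value $\gamma$ blocks at most $4$ indices at each of its points. Since $16+4<21$, for each $\rho\in Z$ there is a $j$ for which $(T_{-s_n}\rho)^{-1}q_j$ lies outside the closed set
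$$H_j=\Gamma_j(\gamma)\cup\bigcup_{k<n}\overline{G_{k,j}} .$$
By compactness there is an $\eta_n>0$ with the following property: whenever $\gamma\le f(\rho)\le\gamma+\eta_n$, there is a $j$ for which this point has distance more than $\eta_n$ from $H_j$.

For all $k\ge n$ we require that $g_k\le\gamma+\eta_n$ and that $G_{k,j}$ lie within $\eta_n$ of $\Gamma_j(\gamma)$. Both hold once $g_k-\gamma$ and $\vartheta_k$ are small enough. This secures (S3) for level $n$.

\paragraph{Choosing $g_n$.} By Fact~2, we can take $g_n>\gamma$ arbitrarily close to $\gamma$ with $\Lambda(g_n)\cap\Pi=\emptyset$. The earlier sets $\Lambda_k$ are disjoint from $\Pi$. So by Fact~3, they are disjoint from $\Lambda(\gamma)\cap\Lambda(g_n)$ when $g_n$ is close to $\gamma$. The intersections $\Lambda_k\cap\Lambda_l$ with $k<l<n$ are disjoint from $\Lambda(\gamma)$, hence also from $\Lambda(g_n)$ when $g_n$ is close to $\gamma$. Finally $Z\cap X(g_n)=\emptyset$, so $g_n$ blocks at most $8$ indices at each point of $Z$.

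\paragraph{Choosing $\vartheta_n$.} The preceding paragraph gives (S1) and (S2) for slits of zero width at level $n$. Each assertion says that an intersection of compact sets is empty, so it persists for small $\vartheta_n>0$. Fix such a value. For $\rho\in X(g_n)$ and $s=0$, the conclusion of (S4) holds by definition. Since the slits are open, compactness shows that (S4) holds provided that $g_{n+1}-\gamma$ and $s_{n+1}$ are small enough.

\medskip
This completes the construction, and we can prove our main result.

\begin{thm}\label{thm:main}
For every $\beta>0$ there are convex bodies $S,K\subset\R^3$ with the following properties.
\begin{enumerate}
\item[(i)] $K$ is $S$-Kakeya.
\item[(ii)] The interior of $K$ contains $S$, and it contains a translate of $\rho S$ whenever $\|\rho-I\|\ge\beta$.
\item[(iii)] Every motion with $\rho(0)=I$ satisfies $\|\rho(t)-I\|<\beta$ for all $t$.
\end{enumerate}
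\end{thm}

\begin{proof}
Let $S$ be a shape with the contact set \eqref{eq:contact2}, and use the walls \eqref{eq:walls2}. We first verify \eqref{H}. Suppose that $U_n$ contains a contact point and that $W_{>n}\cap\rho C$ is balanced. Then $\rho\in N$, and $W_{>n}\cap\rho C$ meets all three groups. The contacts in the last two groups show that $\rho$ moves $q_0$ and some other $q_j$ by at most $2b$. So $\rho\in\Omega$.

The contact in $U_n$ gives $f_i(\rho)=g_n$ for some $i$. The contact of $W_{>n}$ in the first group gives $f_k(\rho)\in[\gamma,g_{n+1}]$ for some $k$, and necessarily $k\ne i$. But then (S4) shows that no normal of $W_{>n}$ in the second group is a contact point. This contradiction proves \eqref{H}.

Take $Y_0=\{I\}\cup\{\rho:\|\rho-I\|\ge\beta\}$. For $\rho=I$ there is no contact in the first group, since $f_1(I)=f_2(I)=0$. The other elements of $Y_0$ lie outside $N$. So Theorem~\ref{thm:container} applies. It gives a container which, after a translation, satisfies (i) and (ii).

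Next, every $\rho\in\Omega$ with $f(\rho)=g_n$ is $n$-tight. Indeed, one point of $U_n$ is a contact point. By \eqref{eq:small} we have $(T_{-s_n}\rho)^{-1}q_j\in D_j$ for all $j$. So $T_{s_n}q_0$ is a contact point, and by (S3) so is $T_{s_n}q_j$ for some $j\ge1$. These three points balance with weights greater than $1/4$.

Finally, suppose that a motion starting at $I$ leaves $\Omega$. It first reaches the boundary of $\Omega$, where $f>2\gamma$ by \eqref{eq:small}. On the way $f$ takes every value $g_n$, and the first times at which it does so form a decreasing sequence. This contradicts Theorem~\ref{thm:container}(iii). So the motion stays in $\Omega\subset N$, which proves (iii).
\end{proof}

\section{Geometric properties of the examples}
\label{sec:properties}

In both examples, the unreachable placements give different \emph{sets}, and not merely different labelings of a reachable set. In Theorem~\ref{thm:locked} this is because $S$ is not a ball. In Theorem~\ref{thm:main}, the set $C$ is balanced, so $B$ is the smallest ball containing $S$. A symmetry of $S$ therefore preserves $C$, and so lies in $N$. For small $\beta$, a copy of $S$ turned through a half-turn is thus different from every reachable copy.

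The failure to turn passes to larger shapes. In particular, Theorem~\ref{thm:locked} remains true if $S$ is replaced by the intersection $S_{\mathbf x}$ in \eqref{eq:shape}, since every motion of $S_{\mathbf x}$ is also a motion of $S$. We can also make the examples look quite harmless.

\begin{thm}
In Theorems~\ref{thm:locked} and~\ref{thm:main}, both bodies can be taken arbitrarily close to the unit ball in the Hausdorff metric, with $S$ having $C^\infty$ boundary of positive curvature and $K$ having $C^{1,1}$ boundary.
\end{thm}

\begin{proof}
Comparing support functions shows that $\rho S+w\subseteq K$ if and only if $\rho(S+RB)+w\subseteq K+RB$. The same holds for inclusion in the interior. So adding a ball to both bodies changes neither the placements nor the motions. It preserves the smoothness and positive curvature of $S$, and gives $K$ a $C^{1,1}$ boundary. Now rescale by $1/R$ and take $R$ large.
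\end{proof}

The boundary of the container must, however, contain a segment, so it cannot be real-analytic. This follows from a standard continuity argument, which we include for completeness.

\begin{thm}
If $K$ is strictly convex and $S$-Kakeya, then there is a continuous rotation path, and any two placements are joined by a motion.
\end{thm}

\begin{proof}
The sets $F(\rho)=\{w:\rho S+w\subseteq K\}$ are nonempty, compact and convex, and depend upper semicontinuously on $\rho$. Hence $F$ is continuous wherever it is a single point. If $F(\rho_0)$ contains two points, their midpoint places $\rho_0S$ in the interior of $K$. Such interior placements are then dense in $F(\rho_0)$, and each remains available for $\rho$ near $\rho_0$. So $F$ is continuous at $\rho_0$ as well.

The point $\mathbf x(\rho)$ of $F(\rho)$ nearest to the origin is therefore a continuous rotation path. Any placement can be joined to this path by a translation.
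\end{proof}

\section{Open problems}

Our constructions suggest several further questions.
\begin{enumerate}
\item Is there a counterexample in $\R^3$ in which $S$ is a polytope? Janzer's theorem rules out segments, and our contact sets are infinite.
\item For every $\beta>0$, is there an $S$-Kakeya body in $\R^3$ in which \emph{no} motion, from any starting position, changes the orientation by more than $\beta$?
\item How large can the set of locked orientations be? Can it have positive measure in $\SO(3)$?
\end{enumerate}

\end{document}
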